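\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Skill prices and competing risks]{Sharp bounds on skill prices and competing risks from repeated cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which skill prices are consistent with several cross sections of wages and sector choices, in a Roy model with an arbitrary joint distribution of skills. An equivalent problem is the identification of regression coefficients in accelerated failure time models with dependent competing risks. When all price changes rank the sectors in the same order or its reverse, the empirical content of the model is exactly a bivariate stochastic dominance relation between pairs of markets. This gives the identified set in terms of observables alone for two markets and any number of sectors, for two sectors and any regressors, and for any number of sectors and a scalar regressor. For every other price system in general position, comparisons of two markets fail to exhaust the model, and the unrestricted problem is NP-hard. We also treat unobserved tastes, and give conditions under which three values of a regressor point identify any number of coefficients.
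\end{abstract}

\maketitle

{\scriptsize\textbf{Keywords}: Roy model, competing risks, skill prices, partial identification, multivariate stochastic dominance, sharp testable implications.}

\section*{Introduction}

The average wage in an occupation moves when the price of its skill changes, and also when workers enter or leave. Separating the two effects is a central task in the study of wage inequality, from Heckman and Sedlacek (1985) to the work on polarization of Gottschalk, Green and Sand (2015) and B\"ohm (2020). Mortality data raise the same difficulty. Progress against heart disease changes who survives to be at risk of cancer, and may therefore conceal progress against cancer, as Honor\'e and Lleras-Muney (2006) argue. The first problem is usually analyzed with the model of Roy (1951), and the second with an accelerated failure time model of competing risks. The two models differ by a change of sign.

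Without distributional assumptions, two extreme cases are well understood. One cross section does not identify the dependence between latent outcomes, whereas rich continuous variation in prices or regressors can identify the whole model (Heckman and Honor\'e 1989, 1990). Applications fall in between: they offer a few periods or cohorts, and the prices are unknown. The identified set is then defined by the existence of a joint distribution of latent outcomes that fits all the cross sections. To our knowledge, the restrictions that this places on the observed distributions have not been characterized. We eliminate the latent distribution for a class of price systems that covers the leading applications. We then show that, in general position, this class is exactly the one for which it suffices to compare markets two at a time.

In market $z$, a worker with log skills $S=(S_1,\dots,S_K)$ faces log prices $p_z=(p_{z1},\dots,p_{zK})$. She chooses a sector $D$ that maximizes $S_k+p_{zk}$ and earns the log wage $Y=S_D+p_{zD}$. The distribution of $S$ is common to all markets and otherwise unrestricted. Given candidate prices, we can compute what each observed job would pay in any market. For two markets $z$ and $z'$, this attaches two wages to each job. Jobs held in $z'$ must pay more at the prices of $z'$, and less at the prices of $z$, than jobs held in $z$, in the sense of bivariate first order stochastic dominance.

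Call a price system \emph{ordered} if all price changes between markets rank the sectors in one order or its reverse. Theorem~\ref{thm:main} shows that the dominance relations are the only implications of the model for ordered prices. The number of sectors, the set of markets and the wage distributions are arbitrary. Every candidate price system is ordered when there are two markets, or two sectors, or when prices are linear in a scalar regressor. In these three cases we obtain the entire identified set. Theorem~\ref{thm:converse} is the converse. For any price system in general position that is not ordered, there are data that fit the model in each pair of markets and not in all markets together. For unrestricted prices, no fixed number of markets at a time is enough, and checking the model is NP-hard.

Two further results concern applications. When workers have arbitrary unobserved tastes, the dominance relation is replaced by one total variation inequality per sector. When true skills have exponential tails and are tail independent, three values of a scalar regressor point identify all $K$ slopes, although the analyst allows for every skill distribution. With tail dependence, the identified set can have an interior for every finite set of regressor values.

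\subsection*{Related Literature}

Tsiatis (1975) shows that dependent competing risks are not identified from one population, and Peterson (1976) bounds their marginal distributions. Abbring and van den Berg (2003), Lee and Lewbel (2013) and D'Haultf{\oe}uille and Maurel (2013b) obtain point identification from continuous regressors. The work closest to ours is Honor\'e and Lleras-Muney (2006). They pose the problem with discrete regressors, describe the identified set through the existence of a latent distribution, and compute it by linear programming for two risks and grouped durations. Bond and Shaw (2006) bound covariate effects on the time scale of each risk, and Kim (2023) uses discrete durations to obtain tractable bounds. Our conditions involve no latent distribution and no discretization. Sakaguchi (2021) and Willems, Beyhum and Van Keilegom (2025) model a single risk and leave censoring unrestricted. Sakaguchi observes that, in his model, comparing regressor values in pairs need not give sharp bounds.

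Honor\'e and Hu (2020) derive sharp bounds in a binary selection model from a nesting of outcome densities, a type of restriction also studied by Kitagawa (2015). Theorem~\ref{thm:taste} gives its counterpart with many sectors, where nesting fails because a sector can gain and lose workers at once. Mourifi\'e, Henry and M\'eango (2020) and Henry, M\'eango and Mourifi\'e (2020) characterize two-sector Roy models with a monotone instrument by stochastic monotonicity of a scalar, the realized outcome or utility. The latter prove sharpness by raising the unobserved potential outcome until it ties with the observed one. We use this device across markets, where it becomes the outer bound on a technology of Hanoch and Rothschild (1972) and Varian (1984).

Our proofs also use the coupling theorem of Strassen (1965), the gluing of distributions along a chain (Vorob'ev 1962), and the familiar fact that adjacent incentive constraints suffice under single crossing. Fill and Machida (2001) study the gap between pairwise and simultaneous monotone couplings for a fixed partial order. Here the order changes with the pair of markets. Proposition~\ref{prop:hard} parallels the hardness result of Smeulders, Cherchye and De Rock (2021) for the random utility test of Kitamura and Stoye (2018).

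\subsection*{Outline}
Section~\ref{sec:model} sets up the model and treats ordered prices. Section~\ref{sec:limits} gives the converse. Section~\ref{sec:taste} adds unobserved tastes, and Section~\ref{sec:example} works out extreme value economies and point identification. Section~\ref{sec:disc} discusses what remains open. All proofs are in the appendix.

\section{Roy model with several markets}\label{sec:model}

Sectors are indexed by $\mathcal K=\{1,\dots,K\}$, with $K\ge2$, and markets by an arbitrary set $\mathcal Z$. For each $z\in\mathcal Z$ we observe the distribution $\pi_z$ of $(Y,D)$ on $\mathbb R\times\mathcal K$. We write $\mathbb P_z$ and $\mathbb E_z$ for probabilities and expectations in market $z$, and $\pi=(\pi_z)_{z\in\mathcal Z}$.\footnote{If markets are the values of a continuous regressor, this amounts to fixing a version of the conditional distribution, for instance a weakly continuous one.} A \emph{price system} is a family $p=(p_z)_{z\in\mathcal Z}$ of vectors in $\mathbb R^K$. Two markets are \emph{equivalent} under $p$ if they have the same relative prices, that is, if all coordinates of $p_{z'}-p_z$ are equal.

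\begin{assumption}[Potential outcomes]\label{ass:po}
In market $z$, $Y=S_D+p_{zD}$, where $S$ is an unobserved random vector in $[-\infty,\infty)^K$.
\end{assumption}

\begin{assumption}[Selection]\label{ass:sel}
In market $z$, $S_D+p_{zD}\ge S_k+p_{zk}$ almost surely for all $k\in\mathcal K$.
\end{assumption}

\begin{assumption}[Invariance]\label{ass:inv}
The distribution of $S$ is the same in all markets. The distribution of $(S,D)$ is the same in equivalent markets.
\end{assumption}

The second part of Assumption~\ref{ass:inv} is the only restriction on tie breaking, and it follows from the first part when ties have probability zero. The value $S_k=-\infty$ means that sector $k$ is closed to the worker.\footnote{If prices are bounded, requiring finite skills changes nothing. Replace $S_k$ by $\max\{S_k,\max_jS_j-C\}$, where $C>\sup_z\max_{j,k}(p_{zj}-p_{zk})$.} For competing risks, the latent duration of cause $k$ is $\exp(-S_k-p_{zk})$, the observed duration is $\exp(-Y)$, and the usual specification is $p_{zk}=\beta_k^\top z$. The extended Roy model, in which workers maximize $S_k+p_{zk}-c_{zk}$ for deterministic costs $c$, is also covered: apply the results to the outcome $Y-c_{zD}$ and the prices $p-c$.

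\begin{definition}[Identified set]\label{def:id}
$\mathcal P(\pi)$ is the set of price systems for which each market $z$ can be given a distribution of $(S,D)$ such that Assumptions~\ref{ass:po}--\ref{ass:inv} hold and $(Y,D)$ has distribution $\pi_z$.
\end{definition}

Adding one vector to every $p_z$ can be offset by a shift of $S$, so only price changes are restricted. Under a parametric specification of prices, the identified set consists of the parameters whose price system lies in $\mathcal P(\pi)$.

\subsection{Stochastic dominance of revalued wages}

Fix two markets $z,z'$ and let $\delta=p_{z'}-p_z$. Suppose the same worker would be observed at $(y,d)$ in $z$ and at $(y',d')$ in $z'$. She could have kept either job in the other market, so
\begin{equation}\label{eq:comp}
\delta_d\;\le\;y'-y\;\le\;\delta_{d'}.
\end{equation}
We call two observations that satisfy (\ref{eq:comp}) \emph{compatible}. The definition is unchanged if the two markets exchange roles.

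No worker is observed twice, so (\ref{eq:comp}) cannot be checked directly. It can, however, be written as the coordinatewise inequality
\begin{equation}\label{eq:order}
(-y,\;y+\delta_d)\;\le\;(\delta_{d'}-y',\;y').
\end{equation}
Each side involves one observation only. On both sides, the first coordinate is minus what the job pays at the prices of $z$, and the second is what it pays at the prices of $z'$. This suggests the following condition on the two cross sections.

\begin{definition}[Dominance condition]\label{def:dom}
Two markets $z,z'$ that are not equivalent satisfy the \emph{dominance condition} if
\begin{equation}\label{eq:dom}
\mathbb E_z\,\varphi(-Y,\;Y+\delta_D)\;\le\;\mathbb E_{z'}\,\varphi(\delta_D-Y,\;Y)
\end{equation}
for every bounded Borel function $\varphi$ on $\mathbb R^2$ that is nondecreasing in both arguments. Two equivalent markets satisfy it if the distribution of $(Y+\delta_D,D)$ in $z$ is $\pi_{z'}$. We denote by $\bar{\mathcal P}(\pi)$ the set of price systems under which all pairs of markets satisfy the dominance condition.
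\end{definition}

\begin{lemma}[Coupling]\label{lem:pair}
Two markets that are not equivalent satisfy the dominance condition if and only if $\pi_z$ and $\pi_{z'}$ have a coupling under which (\ref{eq:comp}) holds almost surely.
\end{lemma}

\subsection{Characterization of the prices that rationalize the data}

With three or more markets, the couplings of Lemma~\ref{lem:pair} need not come from a single population. The following property allows us to build a population from some of them and disregard the rest.

\begin{definition}[Ordered prices]\label{def:ord}
A vector $\delta\in\mathbb R^K$ \emph{ranks sectors as} $a\in\mathbb R^K$ if, for all $j,k$, we have $\delta_j\le\delta_k$ exactly when $a_j\le a_k$. A price system is \emph{ordered} if there is a vector $a$ such that, for any two markets that are not equivalent, either $p_{z'}-p_z$ or $p_z-p_{z'}$ ranks sectors as $a$. In the first case we write $z\prec z'$.
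\end{definition}

If two vectors rank sectors as $a$, so does their sum. Hence $\prec$ is a strict total order on the equivalence classes of markets. Along this order, compatibility only allows a worker to move to sectors with a weakly higher $a_k$. A sector she has left then never gains on the one she holds, so compatibility between adjacent markets carries over to distant ones.

\begin{theorem}[Characterization]\label{thm:main}
For every $\pi$, we have $\mathcal P(\pi)\subseteq\bar{\mathcal P}(\pi)$. An ordered price system belongs to $\mathcal P(\pi)$ if and only if it belongs to $\bar{\mathcal P}(\pi)$. If $\mathcal Z=\{z_1\prec\dots\prec z_T\}$, it suffices to check the $T-1$ adjacent pairs.
\end{theorem}

The theorem gives the whole identified set whenever all candidate price systems are ordered. This happens in three leading cases.
\begin{enumerate}
\item There are two markets. Take $a=p_{z'}-p_z$.
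\item There are two sectors, with any set of markets. Take $a=(0,1)$.
\item Prices have one factor, $p_{zk}=\alpha_k+h(z)+\beta_kg(z)$, where the real functions $g$ and $h$ may be unknown. Take $a=\beta$. This includes a scalar regressor with any support.
\end{enumerate}
The ranking of sectors need not be known, since each candidate carries its own. The theorem also describes counterfactuals. If an unobserved market can be added while keeping prices ordered, its possible cross sections are exactly those that satisfy the dominance condition with the observed markets.

The construction behind Theorem~\ref{thm:main} produces ties between sectors, but they play a small role. Suppose there are finitely many markets and $a$ has distinct coordinates. Step~5 of the proof shows that data satisfying the dominance conditions can then be rationalized without ties, after an arbitrarily small uniform perturbation of wages.

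\subsubsection*{Closed form conditions for two sectors}
With two sectors, (\ref{eq:dom}) reduces to four univariate comparisons.

\begin{corollary}\label{cor:two}
Let $K=2$ and $\delta_1<\delta_2$. Markets $z,z'$ satisfy the dominance condition if and only if, for all Borel sets $B$ and all $y\in\mathbb R$,
\begin{align}
\mathbb P_{z'}(Y\in B,\,D=1)&\le\mathbb P_z(Y+\delta_1\in B,\,D=1),\label{eq:n1}\\
\mathbb P_z(Y+\delta_2\in B,\,D=2)&\le\mathbb P_{z'}(Y\in B,\,D=2),\label{eq:n2}\\
\mathbb P_z(Y+\delta_D>y)&\le\mathbb P_{z'}(Y>y),\label{eq:las}\\
\mathbb P_{z'}(Y-\delta_D>y)&\le\mathbb P_z(Y>y).\label{eq:paa}
\end{align}
\end{corollary}

The first two inequalities say that sector 1 only loses workers and sector 2 only gains them. The last two are distributional versions of the Laspeyres and Paasche bounds. Restrictions of both kinds are familiar as necessary conditions. By Theorem~\ref{thm:main}, these four and the equality for equivalent markets exhaust the two-risk model, whatever the dimension and support of the regressors.

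\section{Limits of comparisons between two markets}\label{sec:limits}

We now ask whether Theorem~\ref{thm:main} extends to other price systems. Say that $p$ is in \emph{general position} if, for all $z\ne z'$, the $K$ coordinates of $p_{z'}-p_z$ are distinct. With finitely many markets, this excludes a finite union of hyperplanes.

To see what can go wrong, suppose three markets rank three jobs, by pay, as $ABC$, $BCA$ and $CAB$. Let each market be split equally between its two best jobs. Any two of these cross sections fit the model. However, the workers in the second best job of each market form three disjoint groups, and each would have to be half of the population. The proof of the next theorem shows that a cycle of this kind can be found in every price system in general position that is not ordered, apart from one family of three-market systems. That family requires a different example.

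\begin{theorem}[Converse]\label{thm:converse}
Let $p$ be in general position and not ordered. There are data $\pi$, with each $\pi_z$ uniform on at most four points, such that $p\in\bar{\mathcal P}(\pi)$ and $p\notin\mathcal P(\pi)$.
\end{theorem}

The dominance condition is the full content of the model for two markets. Hence, in general position, some collection of two-market restrictions characterizes the model if and only if prices are ordered. Comparing a larger but fixed number of markets does not solve the unrestricted problem either.

\begin{proposition}[Unrestricted prices]\label{prop:hard}
Deciding whether $p\in\mathcal P(\pi)$ is NP-hard when the numbers of markets and sectors are part of the input. This holds even if prices lie in $\{-1,0,1,2\}$ and each $\pi_z$ has two support points. For every odd $T\ge3$, there are prices and data on $T$ markets that violate the model, while any $T-1$ of the markets satisfy it.
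\end{proposition}

\section{Roy model with unobserved tastes}\label{sec:taste}

Workers may care about amenities, and may have to choose before they know their skills. We allow for both by replacing Assumptions~\ref{ass:sel} and~\ref{ass:inv} with the following.

\begin{assumption}[Selection with tastes]\label{ass:taste}
There is a random vector $V$ in $\mathbb R^K$ such that, in market $z$, $V_D+p_{zD}\ge V_k+p_{zk}$ almost surely for all $k$. The distribution of $(S,V)$ is the same in all markets.
\end{assumption}

One may read $V_k$ as expected skill plus taste for sector $k$. The dependence between $S$ and $V$ is unrestricted.

Consider markets $1,\dots,T$ and an ordered price system in general position. Label markets and sectors so that $p_{t+1,k}-p_{tk}$ is strictly increasing in $k$ for each $t<T$. Let
\[
\sigma_{tk}(B):=\mathbb P_t(Y-p_{tk}\in B,\,D=k)
\]
be the implied measure of skills in sector $k$. The wage change of a mover is now unrestricted, but a stayer keeps her skill. Any excess of $\sigma_{t+1,k}$ over $\sigma_{tk}$ must therefore consist of entrants. Entrants come from lower sectors, and the flow out of those sectors is observed.

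\begin{theorem}[Characterization with tastes]\label{thm:taste}
Such a price system is consistent with $\pi$ under Assumptions~\ref{ass:po} and~\ref{ass:taste} if and only if, for all $t<T$ and $k\in\mathcal K$,
\begin{equation}\label{eq:tv}
\sup_{B\ \mathrm{Borel}}\,\{\sigma_{t+1,k}(B)-\sigma_{tk}(B)\}\;\le\;\mathbb P_t(D<k)-\mathbb P_{t+1}(D<k).
\end{equation}
\end{theorem}

Given the ranking of sectors, each inequality involves a single price change, so bounds can be computed one sector at a time. For $K=2$, (\ref{eq:tv}) reduces to (\ref{eq:n1}) and (\ref{eq:n2}). Inequalities (\ref{eq:las}) and (\ref{eq:paa}) are thus exactly what wage maximization adds in that case.

\section{Illustration: extreme value economies}\label{sec:example}

We return to Assumptions~\ref{ass:po}--\ref{ass:inv}. Following Eaton and Kortum (2002), quantitative Roy models such as that of Hsieh, Hurst, Jones and Klenow (2019) use Fr\'echet skills in levels, hence Gumbel skills in logs. The competing risks counterpart has Weibull durations with a common shape. We ask what such data reveal to an analyst who does not impose the functional form.

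\subsection{Closed form identified set}
Fix $\theta>0$. Call a market \emph{Gumbel} with location $\Lambda$ and shares $q$ if
\[
\mathbb P(Y\le y,\,D=k)=q_k\exp\bigl(-e^{-\theta(y-\Lambda)}\bigr),\qquad q_k>0.
\]

\begin{proposition}\label{prop:gumbel}
Let $z$ and $z'$ be Gumbel markets with locations $\Lambda,\Lambda'$ and shares $q,q'$. Let $\delta=p_{z'}-p_z$ be nonconstant, and put $\rho_k=\exp\{\theta(\delta_k-\Lambda'+\Lambda)\}$. The dominance condition holds if and only if, for all $r>0$,
\begin{equation}\label{eq:gumbel}
\sum_{k:\,\rho_k\ge r}(q'_k-\rho_kq_k)\ge0
\qquad\text{and}\qquad
\sum_{k:\,\rho_k\le r}(q_k-q'_k/\rho_k)\ge0.
\end{equation}
\end{proposition}

There are at most $2K$ nontrivial inequalities. Independent Gumbel skills would give $\rho_k=q'_k/q_k$. When $q\ne q'$, the vector $\rho_k=(q'_k/q_k)^\ell$ satisfies (\ref{eq:gumbel}) for every $\ell\in(0,1]$, as the proof of Proposition~\ref{prop:point} shows. Two such markets therefore do not identify the size of relative price changes.

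\subsection{Point identification with discrete regressors}
A third market can change this conclusion.

\begin{proposition}\label{prop:point}
Let $\mathcal Z\subseteq\mathbb R^m$, restrict prices to the form $p_{zk}=b_k^\top z$, and let the data be generated by coefficients $\beta$ and skills $S$.
\begin{enumerate}
\item Suppose that, as $s\to\infty$, $e^{\theta s}\mathbb P(S_k>s)\to c_k\in(0,\infty)$ for all $k$, and $e^{\theta s}\mathbb P(S_j>s,S_k>s)\to0$ for all $j\ne k$. If some point of $\mathcal Z$ is interior to the convex hull of $\mathcal Z$, the identified set is $\{\beta\}$.
\item Suppose that $m=1$, $\mathcal Z$ is finite, the $\beta_k$ are distinct, and, for some $\lambda\in(0,1)$,
\[
\mathbb P(S\le s)=\exp\Bigl\{-\Bigl(\sum_ke^{-\theta s_k/\lambda}\Bigr)^{\lambda}\Bigr\}.
\]
Then the identified set contains a neighborhood of $\beta$.
\end{enumerate}
\end{proposition}

In part (1), $m+2$ suitably placed regressor values suffice, whatever the number of sectors. For independent exponential risks with distinct slopes on a scalar regressor, three values identify all slopes and two do not. The argument is a form of identification at infinity, as in Chamberlain (1986) and D'Haultf{\oe}uille and Maurel (2013a). Here, however, the tail condition is placed only on the true distribution, and competing coefficients may be paired with any skill distribution. Part (2) uses the nested logit distribution of McFadden (1978), which also has exponential tails, and shows that tail independence cannot be dropped.

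\section{Discussion}\label{sec:disc}

For ordered prices, the Roy and competing risks models with a common latent distribution are equivalent to stochastic dominance relations between observed cross sections. In general position, ordered prices are the only ones for which comparisons of two markets are sharp. For other prices, the relations remain valid and give an outer set.

Several questions are not settled here. Theorem~\ref{thm:converse} does not classify price systems that are neither ordered nor in general position. We have assumed that outcomes are recorded exactly. With grouped outcomes, Theorem~\ref{thm:main} reduces the problem to the existence of ungrouped cross sections that satisfy the dominance condition, which is not a closed form. Finally, our results concern identification only. Inference requires tests of the moment inequalities (\ref{eq:dom}), and estimation based on the tail argument of Proposition~\ref{prop:point} should be expected to converge slowly.

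\appendix

\section{Stochastic dominance and couplings}

We use three standard facts.

\emph{Strassen's theorem} (Strassen 1965; Kamae, Krengel and O'Brien 1977). Let $\mu,\mu'$ be Borel probability measures on $\mathbb R^n$. We have $\int\varphi\,d\mu\le\int\varphi\,d\mu'$ for all bounded, Borel, coordinatewise nondecreasing $\varphi$ if and only if there are random vectors $R\sim\mu$ and $R'\sim\mu'$ with $R\le R'$ almost surely. For $n=1$, one may take the quantile coupling, which evaluates both quantile functions at the same uniform variable.

\emph{Gluing.} Let $(A,B)$ and $(B,C)$ have given distributions on products of Polish spaces, with the same distribution for $B$. Then some triple $(A,B,C)$ has both as marginals: draw $A$ and $C$ independently given $B$. The operation can be repeated finitely many times.

\emph{Farkas' lemma.} A vector $v$ is a nonnegative combination of $v_1,\dots,v_N\in\mathbb R^n$ if and only if $u^\top v\ge0$ for every $u$ such that $u^\top v_i\ge0$ for all $i$.

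\section{Proofs of results in the main text}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Conditions (\ref{eq:comp}) and (\ref{eq:order}) are equivalent, so a compatible coupling implies (\ref{eq:dom}). Conversely, let $R=(-Y,Y+\delta_D)$ with $(Y,D)\sim\pi_z$, and $R'=(\delta_{D'}-Y',Y')$ with $(Y',D')\sim\pi_{z'}$. Under (\ref{eq:dom}), Strassen's theorem couples $R$ and $R'$ so that $R\le R'$. Glue $(Y,D)$ to $R$ and $(Y',D')$ to $R'$. The resulting coupling satisfies (\ref{eq:order}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: necessity.} Let $p\in\mathcal P(\pi)$ and fix $z,z'$. Glue the two distributions of $(S,D)$ along $S$ to obtain $(S,D,D')$, with wages $Y$ and $Y'$. By Assumption~\ref{ass:sel},
\[
Y'\ge S_D+p_{z'D}=Y+\delta_D,\qquad Y\ge S_{D'}+p_{zD'}=Y'-\delta_{D'}.
\]
If the markets are not equivalent, Lemma~\ref{lem:pair} gives the dominance condition. If they are, then $(Y+\delta_D,D)=(S_D+p_{z'D},D)$ has distribution $\pi_{z'}$ by Assumption~\ref{ass:inv}.

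\textbf{Step 2: one worker.} Let $p$ be ordered, take markets $1\prec\dots\prec T$, and write $\delta^t=p_{t+1}-p_t$. Let $(y_t,d_t)_{t\le T}$ be observations such that adjacent ones are compatible. Then $\delta^t_{d_t}\le\delta^t_{d_{t+1}}$, so $a_{d_t}$ is nondecreasing in $t$. Every $\delta^t$ ranks sectors as $a$. Hence, for $r\le t<u$,
\[
\delta^t_{d_r}\le\delta^t_{d_t}\le y_{t+1}-y_t\le\delta^t_{d_{t+1}}\le\delta^t_{d_u}.
\]
Summing over $t=r,\dots,u-1$ shows that observations $r$ and $u$ are compatible. Equivalently,
\begin{equation}\label{eq:all}
y_r-p_{rd_r}\le y_u-p_{ud_r}\qquad\text{for all }r,u\le T.
\end{equation}
Define
\begin{equation}\label{eq:skill}
s_k:=\min_{u\le T}\,(y_u-p_{uk}),\qquad k\in\mathcal K.
\end{equation}
Then $s_k+p_{rk}\le y_r$ for all $k$ and $r$. By (\ref{eq:all}), equality holds for $k=d_r$. So $d_r$ is an optimal sector for skills $s$ in market $r$, and it pays $y_r$.

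\textbf{Step 3: finitely many markets.} Suppose the adjacent pairs among $1\prec\dots\prec T$ satisfy the dominance condition. Glue the $T-1$ couplings given by Lemma~\ref{lem:pair}. This yields $(Y_t,D_t)_{t\le T}$ with marginals $\pi_t$, in which adjacent observations are almost surely compatible. Define $S$ by (\ref{eq:skill}). By Step~2, the distributions of $(S,D_t)$ meet the requirements of Definition~\ref{def:id} for these markets. This proves the last assertion of the theorem.

\textbf{Step 4: arbitrary sets of markets.} Let $p\in\bar{\mathcal P}(\pi)$ be ordered, and choose one representative from each equivalence class. Let $E=[-\infty,\infty]^K$. For a representative $z$, consider the probability measures on $E\times\mathcal K$ that are concentrated on the closed set
\[
\{(s,d):\ s_d+p_{zd}\ge s_k+p_{zk}\text{ for all }k\}
\]
and have image $\pi_z$ under the continuous map $(s,d)\mapsto(s_d+p_{zd},d)$ into $[-\infty,\infty]\times\mathcal K$. They form a weakly closed set, which is compact because $E\times\mathcal K$ is compact and metrizable. The set $M_z$ of their marginals on $E$ is therefore compact.

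By Step~3, any finitely many of the sets $M_z$ intersect. Hence they all contain a common $\nu$. Since wages are finite, $\nu$ is concentrated on $[-\infty,\infty)^K$. Give each representative a corresponding distribution of $(S,D)$ with $S\sim\nu$, and give every other market the distribution of its representative. The dominance condition for equivalent markets ensures that this reproduces $\pi$. Thus $p\in\mathcal P(\pi)$, which completes the proof of the theorem.

\textbf{Step 5: the claim on ties.} Suppose $a$ has distinct coordinates. In Step~3, define $\tilde Y_1=Y_1$ and $\tilde Y_{t+1}-\tilde Y_t=(\delta^t_{D_t}+\delta^t_{D_{t+1}})/2$. By (\ref{eq:comp}), $|\tilde Y_t-Y_t|$ is bounded by a constant that depends only on $p$. Replace $Y_t$ by $(1-\varepsilon)Y_t+\varepsilon\tilde Y_t$, with $\varepsilon\in(0,1)$. Adjacent observations remain compatible, and both inequalities in (\ref{eq:comp}) are now strict when $D_t\ne D_{t+1}$. The summation in Step~2 then makes (\ref{eq:all}) strict whenever $D_r\ne D_u$. Define $S$ by (\ref{eq:skill}), and subtract one from $S_k$ for each sector that the worker never chooses. The optimal sector is then unique in every market.
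\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Under a compatible coupling we have $D\le D'$, and $Y'=Y+\delta_D$ when $D=D'$. This gives (\ref{eq:n1}) and (\ref{eq:n2}). The two sides of (\ref{eq:comp}) give (\ref{eq:las}) and (\ref{eq:paa}).

Conversely, by (\ref{eq:n1}) and (\ref{eq:n2}), the measures
\begin{align*}
\alpha(B)&=\mathbb P_z(Y\in B,D=1)-\mathbb P_{z'}(Y-\delta_1\in B,D=1),\\
\alpha'(B)&=\mathbb P_{z'}(Y\in B,D=2)-\mathbb P_z(Y+\delta_2\in B,D=2)
\end{align*}
are nonnegative. They have the same mass. After cancelling common terms, (\ref{eq:las}) and (\ref{eq:paa}) read
\[
\alpha((y-\delta_1,\infty))\le\alpha'((y,\infty))\le\alpha((y-\delta_2,\infty))\qquad\text{for all }y.
\]
If the common mass is positive, the quantile coupling of $\alpha$ and $\alpha'$ therefore satisfies $\delta_1\le y'-y\le\delta_2$. Use it for workers who move from sector 1 to sector 2. Match each remaining observation $(y,d)$ of market $z$ to $(y+\delta_d,d)$. This is a compatible coupling of $\pi_z$ and $\pi_{z'}$, and Lemma~\ref{lem:pair} applies.
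\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
A \emph{job} is a pair $(k,s)$ of a sector and a skill. It pays $s+p_{zk}$ in market $z$, where it gives the observation $(s+p_{zk},k)$. Job $A$ in market $z$ and job $B$ in market $z'$ are compatible exactly when $A$ pays at least as much as $B$ in $z$, and $B$ pays at least as much as $A$ in $z'$. In particular, a job is compatible with itself. No two markets are equivalent, so Lemma~\ref{lem:pair} applies to every pair.

\textbf{Step 1: reduction to three markets and three sectors.} A strict ranking of a finite set is determined, up to reversal, by the middle element of each triple. Indeed, the two extreme elements are those that are never in the middle, and, starting from an extreme $e$, an element $j$ precedes $k$ exactly when $j$ is the middle of $\{e,j,k\}$.

Since $p$ is not ordered, there are at least three markets and three sectors. Suppose every restriction of $p$ to three markets and three sectors were ordered. Then, for any three markets, $p_{z'}-p_z$ and $p_{z''}-p_z$ would have the same middle element in every triple of sectors, and hence the same ranking up to reversal. Two disjoint pairs of markets both overlap a third pair, so $p$ would be ordered. We can therefore fix three markets and three sectors on which $p$ is not ordered.

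\textbf{Step 2: the six assignments.} Label these markets and sectors $0,1,2$. For a permutation $\tau$, let $m(\tau)=\sum_ip_{i,\tau(i)}$. An even and an odd permutation of three elements differ by a transposition, so general position implies that their values differ. The three even values and the three odd values have the same sum, namely the sum of all nine prices. Relabel sectors so that the identity has the largest value.

We claim that the smallest value is attained by an even permutation. Suppose not. Relabel markets and sectors together so that it is attained by the transposition of $0$ and $2$. Let $e_1\ge e_2\ge e_3$ and $o_1\ge o_2\ge o_3$ be the even and odd values. Then $e_1>o_1$ and $e_3>o_3$, so equality of the sums gives $o_2>e_2$. Hence
\[
e_1>o_1\ge o_2>e_2\ge e_3>o_3.
\]
The permutations with these values have $0,1,1,2,2,3$ inversions respectively. So $m$ is strictly lower for permutations with more inversions. For $i<i'$ and $k<k'$, this gives $p_{ik}+p_{i'k'}>p_{ik'}+p_{i'k}$. Thus $p_{i'}-p_i$ is strictly increasing on the three sectors, and the restriction is ordered, a contradiction.

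From now on, indices are taken modulo 3. Let $m_j=\sum_ip_{i,i+j}$, for $j=0,1,2$, be the even values. Replacing all labels by their negatives if necessary, we have $m_0\ge m_1\ge m_2$, and every odd value lies strictly between $m_2$ and $m_0$. Put
\[
A_i=p_{ii}-p_{i,i+1},\qquad B_i=p_{i-1,i}-p_{i-1,i+1}.
\]
Writing $(i\ j)$ for a transposition, direct computation gives
\begin{equation}\label{eq:eight}
\begin{aligned}
A_0+A_1+A_2&=m_0-m_1\ge0,\\
B_0+B_1+B_2&=m_1-m_2\ge0,\\
A_i+B_{i+1}+A_{i+2}&=m_0-m\bigl((i\ \ i+2)\bigr)>0,\\
A_i+B_{i+1}+B_{i+2}&=m\bigl((i+1\ \ i+2)\bigr)-m_2>0.
\end{aligned}
\end{equation}
These are all eight ways of choosing $A_i$ or $B_i$ for each $i$.

\textbf{Step 3: the case $m_0>m_1$.} Let $C_i=\min\{A_i,B_i\}$ and $x_i=C_i-(C_0+C_1+C_2)/3$. By (\ref{eq:eight}), $C_0+C_1+C_2\ge0$, with equality only if $B_i<A_i$ for all $i$. In either case $x_i<A_i$ and $x_i\le B_i$. The $x_i$ sum to zero, so there are $s_0,s_1,s_2$ with $s_{i+1}-s_i=x_i$. The wages $w_{zk}=s_k+p_{zk}$ of the jobs $J_k=(k,s_k)$ then satisfy
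\begin{equation}\label{eq:cycle}
w_{ii}>w_{i,i+1}\ge w_{i,i+2},\qquad i=0,1,2.
\end{equation}

In each market $z\in\mathcal Z$, discard one lowest paid job among $J_0,J_1,J_2$, and let $\pi_z$ be uniform on the other two. In market $i\in\{0,1,2\}$, discard $J_{i+2}$. If two markets discard the same job, match each remaining job with itself. If $z$ discards $J$ and $z'$ discards $J'\ne J$, match the third job with itself, and match $J'$ in $z$ with $J$ in $z'$. These couplings are compatible, so $p\in\bar{\mathcal P}(\pi)$.

Suppose $p\in\mathcal P(\pi)$, and glue markets $0,1,2$ along $S$. Each event $F_i=\{D_i=i+1\}$ has probability $1/2$. On $F_i$ we have $S_{i+1}=s_{i+1}$, and hence $Y_{i+1}\ge w_{i+1,i+1}$. On $F_{i+1}$ we have $Y_{i+1}=w_{i+1,i+2}$, which is smaller by (\ref{eq:cycle}). So $F_0,F_1,F_2$ are disjoint up to null sets, which is impossible.

\textbf{Step 4: the case $m_0=m_1$.} Now the $A_i$ sum to zero. Choose $s$ with $s_{i+1}-s_i=A_i$. Then there are numbers $r_i$ and $\lambda_i$ such that
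\begin{equation}\label{eq:exc}
s_k+p_{ik}=r_i-\lambda_i1\{k=i+2\},\qquad i,k\in\{0,1,2\},
\end{equation}
and $\lambda_i=m_0-m\bigl((i\ \ i+2)\bigr)>0$. Call three markets \emph{exceptional} if their prices on our three sectors have the form (\ref{eq:exc}), for some labeling and some $s$, $r$ and positive $\lambda$. Each of the three markets then penalizes a different sector.

In an exceptional triple, $p_i-p_j$ is lowest in the sector penalized by $i$ and highest in the sector penalized by $j$. Its middle value exceeds its lowest by $\lambda_i$. Hence any two markets of the triple determine the sector penalized by the third, and they determine $s$ up to an additive constant.

Suppose there is a fourth market $z$. If $\{0,1,z\}$ were exceptional, then $z$ and $2$ would penalize the same sector relative to the same $s$. Two coordinates of $p_z-p_2$ would be equal, contrary to general position. For the same reason, $\{1,2,z\}$ is not exceptional. These two triples cannot both be ordered on our three sectors. Otherwise $p_0-p_1$ and $p_1-p_2$ would both have the same middle sector as $p_1-p_z$, whereas their middle sectors differ. So one of the two triples is neither ordered nor exceptional. Step~2, applied to that triple, must lead to the case of Step~3, and we are done.

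It remains to treat $\mathcal Z=\{0,1,2\}$. Take $\varepsilon$ with $0<8\varepsilon<\min_i\lambda_i$, and define the jobs
\[
J_k^n=\bigl(k,\;s_k+\varepsilon(3n+k)\bigr),\qquad k\in\{0,1,2\},\quad n\in\{1,2,3\}.
\]
In market $i$, every job of sector $i+2$ pays less than every job of the other two sectors. Among the latter, a job with a higher $n$ pays more. Let $\pi_i$ be uniform on $J_i^1,J_i^2,J_i^3,J_{i+1}^3$. The four pairs
\[
(J_{i+1}^3,J_{i+1}^3),\qquad(J_i^3,J_{i+1}^2),\qquad(J_i^2,J_{i+1}^1),\qquad(J_i^1,J_{i+2}^3)
\]
couple $\pi_i$ with $\pi_{i+1}$. In each of the last three, the first job pays more in market $i$. It pays less in market $i+1$, which penalizes sector $i$. The coupling is therefore compatible, and $p\in\bar{\mathcal P}(\pi)$.

Suppose $p\in\mathcal P(\pi)$, and glue the three markets along $S$. Since $\mathbb P(D_i=i)=3/4$, with probability at least $1/4$ we have $D_i=i$ for all $i$. On this event, Assumption~\ref{ass:sel} and (\ref{eq:exc}) give $S_i-s_i\ge S_{i+1}-s_{i+1}$ for all $i$, so these three numbers are equal. But $(S_i-s_i)/\varepsilon$ is an integer congruent to $i$ modulo 3. This contradiction completes the proof.
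\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
A graph $G$ has fractional chromatic number at most $c$ if some random independent set contains each vertex with probability at least $1/c$. By deleting vertices at random, these probabilities can be made exactly $1/c$. Deciding this property, given $G$ and a rational $c>1$, is NP-hard (Gr\"otschel, Lov\'asz and Schrijver 1981; Lund and Yannakakis 1994).

For each vertex $t$, create a market $t$ and two sectors $L_t$ and $H_t$. In market $t$, set the price of $H_t$ to $2$, the price of $L_t$ to $0$, the price of $L_u$ to $1$ for each neighbor $u$ of $t$, and all other prices to $-1$. No two markets are equivalent, because their highest prices are in different sectors. Let $\pi_t$ put mass $1/c$ on $(0,L_t)$ and the rest on $(2,H_t)$.

If $p\in\mathcal P(\pi)$, glue all markets along $S$ and let $I=\{t:D_t=L_t\}$. Each vertex belongs to $I$ with probability $1/c$. If $u\in I$, then $S_{L_u}=0$, so $Y_t\ge1$ and $t\notin I$ for every neighbor $t$ of $u$. Thus $I$ is independent.

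Conversely, let $I$ be a random independent set that contains each vertex with probability $1/c$. Set $S_{L_t}=0$ for $t\in I$, set $S_{H_t}=0$ for $t\notin I$, and set all other skills to $-\infty$. In market $t$, the unique optimum is $(0,L_t)$ if $t\in I$ and $(2,H_t)$ otherwise. So $p\in\mathcal P(\pi)$.

For the last assertion, take $c=2$ and let $G$ be a cycle of odd length $T$. Its independent sets have fewer than $T/2$ vertices, so the model fails. Deleting a vertex leaves a path. A uniform choice between the two color classes of that path rationalizes the remaining markets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taste}]
Write $\delta^t=p_{t+1}-p_t$. For necessity, glue markets $t$ and $t+1$ along $(S,V)$. Adding the two optimality conditions gives $\delta^t_{D_t}\le\delta^t_{D_{t+1}}$, so $D_t\le D_{t+1}$. Hence
\begin{align*}
\sigma_{t+1,k}(B)-\sigma_{tk}(B)&=\mathbb P(S_k\in B,D_{t+1}=k)-\mathbb P(S_k\in B,D_t=k)\\
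&\le\mathbb P(D_t<k=D_{t+1})\;\le\;\mathbb P(D_t<k\le D_{t+1}).
\end{align*}
The last probability is the right side of (\ref{eq:tv}).

For sufficiency, fix $t<T$. Let $o_k$ and $n_k$ be the masses of the positive parts $(\sigma_{tk}-\sigma_{t+1,k})^+$ and $(\sigma_{t+1,k}-\sigma_{tk})^+$. Then $n_k$ is the left side of (\ref{eq:tv}), and $o_k-n_k=\mathbb P_t(D=k)-\mathbb P_{t+1}(D=k)$. Thus $\sum_ko_k=\sum_kn_k$, and (\ref{eq:tv}) becomes
\[
\sum_{j\le k}n_j\le\sum_{j<k}o_j\qquad\text{for all }k.
\]
If the common total is positive, the quantile coupling of the measures $o$ and $n$ on $\mathcal K$ therefore sends each origin $j$ to a destination $k>j$. Give such a mover a skill in market $t$ drawn from $(\sigma_{tj}-\sigma_{t+1,j})^+/o_j$, and a skill in market $t+1$ drawn from $(\sigma_{t+1,k}-\sigma_{tk})^+/n_k$. Let the remaining mass $\sigma_{tk}\wedge\sigma_{t+1,k}$ stay in sector $k$ with unchanged skill. This couples the distributions of skill and sector in markets $t$ and $t+1$.

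Glue these couplings to obtain skills and sectors $(X_t,D_t)_{t\le T}$. The sequence $D_t$ is nondecreasing, and $X_t$ is constant while $D_t$ is. So we may define $S_k=X_t$ for any $t$ with $D_t=k$, and $S_k=0$ if there is none. Then $(S_{D_t}+p_{tD_t},D_t)\sim\pi_t$.

Finally, set $U_1=0$ and $U_{t+1}=U_t+\delta^t_{D_t}$. Adjacent pairs $(U_t,D_t)$ satisfy (\ref{eq:comp}). By Step~2 of the proof of Theorem~\ref{thm:main}, $V_k=\min_t(U_t-p_{tk})$ makes $D_t$ optimal in each market $t$, as Assumption~\ref{ass:taste} requires.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gumbel}]
Let $X=e^{\theta(Y-\Lambda)}$ and $X'=e^{\theta(Y'-\Lambda')}$. Both have the unit Fr\'echet distribution function $e^{-1/x}$. Condition (\ref{eq:comp}) reads $\rho_DX\le X'\le\rho_{D'}X$. Under a compatible coupling, $\rho_D\le\rho_{D'}$, and so
\begin{align*}
\mathbb P(\rho_D\ge r,\ \rho_DX>x)&\le\mathbb P(\rho_{D'}\ge r,\ X'>x),\\
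\mathbb P(\rho_{D'}\le r,\ X'>\rho_{D'}x)&\le\mathbb P(\rho_D\le r,\ X>x).
\end{align*}
Multiplying by $x$ and letting $x\to\infty$ gives (\ref{eq:gumbel}).

Conversely, assume (\ref{eq:gumbel}). List as $(j_n,k_n,r_n)$, $n\le N$, all triples $(j,k,r)$ with $\rho_j\le\rho_k$ and $r\in\{\rho_j,\rho_k\}$. We claim that there are $\alpha_n\ge0$ with
\begin{equation}\label{eq:farkas}
\sum_{n:\,j_n=j}\alpha_n=q_j,\qquad\sum_{n:\,k_n=k}\alpha_nr_n=q'_k\qquad\text{for all }j,k.
\end{equation}
By Farkas' lemma, it suffices to show that $\sum_jq_jA_j\ge\sum_kq'_kB_k$ whenever $A_{j_n}\ge r_nB_{k_n}$ for all $n$. Given such $A$ and $B$, define
\[
f_j=\max\Bigl\{0,\ \max_{k:\,\rho_k\ge\rho_j}\rho_kB_k\Bigr\},\qquad
g_j=\max\Bigl\{0,\ -\max_{k:\,\rho_k\ge\rho_j}B_k\Bigr\}.
\]
If $B_k\ge0$ for some $k$ with $\rho_k\ge\rho_j$, then $g_j=0$, $A_j\ge f_j$ and $B_j\le f_j/\rho_j$. Otherwise $f_j=0$, $A_j\ge-\rho_jg_j$ and $B_j\le-g_j$. In both cases $A_j\ge f_j-\rho_jg_j$ and $B_j\le f_j/\rho_j-g_j$. Therefore
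\[
\sum_j(q_jA_j-q'_jB_j)\ \ge\ \sum_jf_j(q_j-q'_j/\rho_j)+\sum_jg_j(q'_j-\rho_jq_j).
\]
Now $f_j$ is a nonnegative, nonincreasing function of $\rho_j$, hence a nonnegative combination of indicators $1\{\rho_j\le r\}$. Similarly, $g_j$ is a nonnegative combination of indicators $1\{\rho_j\ge r\}$. The right side is nonnegative by (\ref{eq:gumbel}), which proves the claim.

We finish with a max-linear construction in the manner of de Haan (1984). Let $F_1,\dots,F_N$ be independent unit Fr\'echet variables. Let $n^*$ maximize $\alpha_nF_n$, and let $n'$ maximize $\alpha_nr_nF_n$. Put
\[
(X,D)=(\alpha_{n^*}F_{n^*},\ j_{n^*}),\qquad(X',D')=(\alpha_{n'}r_{n'}F_{n'},\ k_{n'}).
\]
The $1/F_n$ are independent exponential variables and $\sum_n\alpha_n=1$. So $X$ is unit Fr\'echet and independent of $n^*$, and $\mathbb P(n^*=n)=\alpha_n$. The same holds for $X'$ and $n'$, with weights $\alpha_nr_n$. By (\ref{eq:farkas}), both pairs have the required distributions. Moreover,
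\[
\rho_DX\le r_{n^*}\alpha_{n^*}F_{n^*}\le X'\le\rho_{D'}\alpha_{n'}F_{n'}\le\rho_{D'}X.
\]
The coupling is compatible, and Lemma~\ref{lem:pair} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
(1) In market $z$, the event $\{Y>y,D=k\}$ is contained in $\{S_k+\beta_k^\top z>y\}$. On their difference, two potential wages exceed $y$. The tail conditions therefore give
\[
e^{\theta y}\,\mathbb P_z(Y>y,D=k)\to c_k\exp(\theta\beta_k^\top z)\qquad\text{as }y\to\infty.
\]
Let $z^*\in\mathcal Z$ be interior to the convex hull, and let $b$ be in the identified set. By Step~1 of the proof of Theorem~\ref{thm:main},
\[
\mathbb P_z\bigl(Y+b_D^\top(z^*-z)>y\bigr)\le\mathbb P_{z^*}(Y>y)\qquad\text{for all }z\in\mathcal Z\text{ and }y\in\mathbb R.
\]
Multiply by $e^{\theta y}$ and let $y\to\infty$. With $\eta_k=b_k-\beta_k$ and $\omega_k=c_k\exp(\theta\beta_k^\top z^*)>0$, we obtain
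\[
H(z):=\sum_k\omega_k\exp\{\theta\eta_k^\top(z^*-z)\}\ \le\ H(z^*)\qquad\text{for all }z\in\mathcal Z.
\]
The function $H$ is convex on $\mathbb R^m$, so the inequality extends to the convex hull of $\mathcal Z$. Hence $H$ has a local maximum at $z^*$, and its Hessian there, $\theta^2\sum_k\omega_k\eta_k\eta_k^\top$, is negative semidefinite. This forces $\eta_k=0$ for all $k$.

(2) The density of $Y$ on $\{D=k\}$ in market $z$ is the $k$th partial derivative of the distribution function of $S$ at $(y-\beta_jz)_j$. Computing it shows that market $z$ is Gumbel, with location $\Lambda_z=(\lambda/\theta)\ln\sum_ke^{\theta\beta_kz/\lambda}$ and shares $q_k=e^{\theta(\beta_kz-\Lambda_z)/\lambda}$. Fix $z\ne z'$ and let $\gamma_k=q'_k/q_k$, so that $\sum_kq_k\gamma_k=1$. At the true coefficients, $\rho_k=\gamma_k^\lambda$, and these numbers are distinct.

For any nonconstant $\gamma$ and any $\ell\in(0,1)$, the terms of the two sums in (\ref{eq:gumbel}) at $\rho_k=\gamma_k^\ell$ are
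\[
q_k(\gamma_k-\gamma_k^\ell)\qquad\text{and}\qquad q_k(1-\gamma_k^{1-\ell}).
\]
Both sums over all $k$ are strictly positive, by Jensen's inequality. A term of the first kind has the sign of $\gamma_k-1$. A nonempty sum over $\{k:\rho_k\ge r\}$ therefore either contains only positive terms or omits only negative ones, and in both cases it is strictly positive. A term of the second kind has the sign of $1-\gamma_k$, and the same argument applies to nonempty sums over $\{k:\rho_k\le r\}$. For $\ell=1$ all terms vanish.

Take $\ell=\lambda$. There are finitely many pairs of markets, so the rankings of the $\rho_k$ and all these strict inequalities persist for $b$ near $\beta$. By Proposition~\ref{prop:gumbel}, every pair of markets then satisfies the dominance condition. The prices $b_kz$ are ordered, and Theorem~\ref{thm:main} places $b$ in the identified set.
\end{proof}

\end{document}
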